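\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand\R{\mathbb R}
\newcommand\Pre{\mathsf{Pre}}
\newcommand\Sh{\mathsf{Sh}}

\title{Planar Polygonal Games with $\omega$-Regular Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polygonal system divides the plane into convex polygons and lets a point
move, inside each polygon, along the directions of a given cone. Reachability
is known to be decidable for these hybrid systems, although their dynamics
changes without any reset. We consider their two-player version, in which each
polygon belongs to a player who chooses the direction there, and show that it
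is decidable for every $\omega$-regular objective. The winning region may
consist of infinitely many intervals, but they accumulate at finitely many
places only, and away from these places the region can be computed exactly. No
robustness, boundedness or ``goodness'' assumption is needed. As side results,
we obtain that LTL model checking of polygonal systems is decidable, and that
sliding along the edges can be allowed.
\end{abstract}

\section{Introduction}

A controller for a physical plant has to meet its specification in spite of
disturbances. Its design is therefore a game between the controller and an
environment, played on a continuous state space. Such \emph{hybrid games} are
undecidable in general. The best-known decidable classes make the system forget
part of its state: a variable has to be reset when its dynamics changes.

For systems without an adversary there is another classical source of
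decidability, namely the topology of the plane. In a \emph{polygonal system},
the plane is divided into convex polygons, and in each of them the derivative
of the state ranges over a fixed cone. Nothing is ever reset, yet reachability
is decidable. In this work, we ask whether this remains true for games. We give
every polygon to player~$0$ (the controller) or to player~$1$ (the
environment), and the owner of a polygon chooses the direction in which it is
crossed. Player~$0$ wins if the sequence of visited cells belongs to a given
$\omega$-regular language.

\begin{figure}[tbp]
\centering
\begin{tikzpicture}[>=latex,scale=.85]
\draw (-4.5,0)--(4.5,0); \draw (0,-2.1)--(0,2.1);
\fill[gray!30] (.8,0)--(0,.8)--(0,1.6)--cycle;
\fill[gray!30] (0,1)--(-2,0)--(-4,0)--cycle;
\draw[->] (.8,0)--(0,1); \draw[->] (0,1)--(-2,0);
\draw[->] (-2,0)--(0,-2); \draw[->] (0,-2)--(2,0);
\draw[line width=2pt] (1,0)--(3,0);
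\node[below] at (1,0) {$1$}; \node[below] at (3,0) {$3$};
\node at (2.4,1.4) {player $0$}; \node at (-2.6,1.4) {player $1$};
\end{tikzpicture}
\caption{A polygonal game and one turn of a play. The available directions are
shaded and the target is drawn in bold.}\label{fig:example}
\end{figure}

An example is given in Figure~\ref{fig:example}. Player~$0$ owns the first
quadrant, where the directions range from $(-1,1)$ to $(-1,2)$. Player~$1$ owns
the second one, where they range from $(-2,-1)$ to $(-4,-1)$. The last two
quadrants impose the directions $(1,-1)$ and $(1,1)$. During one turn from
$(t,0)$, player~$0$ thus multiplies the distance to the origin by a factor in
$[1,2]$, and then player~$1$ multiplies it by a factor in $[2,4]$. Player~$0$
wants to hit the interval $(1,3)$ of the horizontal axis. The turn can be
forced to end in $(a,b)$ exactly when $b>2a$ and $t\in(a/4,b/4)$. On the
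positive half-axis, the winning region is
\[\bigcup_{j\geq0}\big(4^{-j},\,3\cdot4^{-j}\big)\,,\]
since player~$1$ can move from each gap of this set to the next one. So the
usual backward iteration does not terminate, and the game has no finite
bisimulation quotient. If $(-4,-1)$ is replaced by $(-5,-1)$, the winning
region on this half-axis shrinks to $(1/4,3/5)\cup(1,3)$.

\subsection*{Related work.}
Maler and Pnueli~\cite{MP93} proved that reachability is decidable when each
polygon has a single direction. The same problem is undecidable in dimension
three~\cite{AMP95}. Asarin, Schneider and Yovine~\cite{ASY07} extended
decidability to cones of directions, under a \emph{goodness} assumption that
forbids entering and leaving a polygon through the same edge. Pace and
Schneider~\cite{PS08} removed this assumption. Viability, controllability and
invariance kernels are computed in~\cite{APSY08}. These works are the closest
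to ours, and all of them concern a single player.

For two players, decidability is known for initialised rectangular
games~\cite{HHM99} and for o-minimal games with strong resets~\cite{BBC10}, and
symbolic algorithms terminate when a suitable equivalence has finite
index~\cite{AHM01}. For general polyhedral dynamics there are
semi-algorithms~\cite{Won97,BFM12}. Low dimension alone does not help, as games
in which the players add integer vectors are undecidable in dimension
two~\cite{NPR16}. To our knowledge, the decidability of polygonal games was
open, even for reachability objectives.

\subsection*{Contributions.}
Our main contribution is an \emph{algorithm that solves planar polygonal games
with arbitrary $\omega$-regular objectives} (Theorem~\ref{thm:main}). It yields
LTL model checking for one player (Corollary~\ref{cor:ltl}) and extends to
sliding (Theorem~\ref{thm:sliding}). We prove decidability only, and give no
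complexity bound.

The one-player algorithms enumerate the shapes of trajectories and accelerate
their cycles. We instead bound in advance the number of intervals in every
fixed point that has to be computed, and then describe these fixed points in
linear arithmetic. Some ingredients are borrowed. The monotonicity of spirals
(Lemma~\ref{lem:spiral}) is from~\cite{MP93}. Our return maps are two-player
counterparts of the affine maps of~\cite{ASY07}. Quantifying over sets of a
fixed shape is the principle of template invariants~\cite{CSS03}. The idea that
imprecision simplifies a hybrid system appears in~\cite{Fra99}, although our
games are solved exactly and need not be robust.

\section{Games played in stages}\label{sec:stages}

We will group the rounds of a play into blocks, some of which may last forever.
We first check that this is compatible with the fixed-point description of
parity games.

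\begin{defi}[Staged games]
A \emph{staged game} consists of a set $V$ and, for each $v\in V$, a two-player
game of perfect information, the \emph{stage} at $v$. A play of a stage either
ends with a pair $(i,v')\in\{0,\dots,d\}\times V$, in which case the stage at
$v'$ starts, or is \emph{conclusive} and won by one of the players. The infinite
plays of a given stage are conclusive and all have the same winner. If there
are infinitely many stages, player~$0$ wins when the largest $i$ that occurs
infinitely often is even.
\end{defi}

For $Y_0,\dots,Y_d\subseteq V$, let $F(Y_0,\dots,Y_d)$ be the set of all $v$ at
which player~$0$ can force the stage to be a conclusive win or to end with a
pair $(i,v')$ such that $v'\in Y_i$. The operator $F$ is monotone. Put
$F_{-1}=F$, and let $F_j(Y_{j+1},\dots,Y_d)$ be the fixed point of
$Y\mapsto F_{j-1}(Y,Y_{j+1},\dots,Y_d)$ that is greatest if $j$ is even and
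least if $j$ is odd. Then $F_d$ is a subset of $V$.

\begin{thm}\label{thm:stages}
In a staged game, player~$0$ wins from $F_d$ and player~$1$ wins from its
complement.
\end{thm}
\begin{proof}
Consider the following auxiliary game. At $v$, player~$0$ names a tuple
$\vec Y$ with $v\in F(\vec Y)$. Player~$1$ answers with a pair $(i,v')$ such
that $v'\in Y_i$, and the play goes on from $v'$. A player who cannot move
loses, and infinite plays are decided by the parity condition. For every set
$V$ and every monotone $F$, player~$0$ wins this game from $F_d$ and
player~$1$ wins it from the complement~\cite{EJ91,Wal02,BKMP19}.

A winning strategy of player~$0$ transfers to the staged game: in each stage,
play a strategy witnessing $v\in F(\vec Y)$. Now fix a winning strategy of
player~$1$ and an auxiliary history consistent with it that ends in $v$. Let
$Y_i$ be the set of all $v'$ such that $(i,v')$ is not the answer of this
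strategy to any legal move. Then $v\notin F(\vec Y)$, since otherwise $\vec Y$
would be a legal move with no answer. The objective defining $F(\vec Y)$ is
open or closed, so the stage is determined~\cite{GS53}. Hence player~$1$ can
force a conclusive win, or a pair $(i,v')$ that answers some legal move. In the
latter case we extend the auxiliary history by this move and its answer, and
repeat.
\end{proof}

\section{Polygonal games}

\subsection{Notations and definitions}

A \emph{polygonal partition} is a finite partition of $\R^2$ into relatively
open convex rational polyhedra, called \emph{cells}, such that the closure of
each cell is a union of cells. The cells of dimension $0$, $1$ and $2$ are the
\emph{vertices}, \emph{edges} and \emph{faces}. Edges and faces may be
unbounded. Every edge borders two faces, one on each side. The \emph{skeleton}
$X$ is the union of the vertices and edges.

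\begin{defi}[Polygonal games]
A \emph{polygonal game} is a polygonal partition with an owner in $\{0,1\}$ for
each cell and a convex cone $C_P$ for each face $P$. The cone is generated by
finitely many rational vectors and is not a line. The face is \emph{rigid} if
$C_P$ is a ray, and \emph{free} if $C_P$ has non-empty interior. In the
remaining case $C_P=\{0\}$, it is an obstacle.
\end{defi}

The game is played in \emph{rounds}, with a token on $X$. Let the token be at a
point $x$ of a cell $c$. A vector $u$ \emph{enters} $P$ at $x$ if $x+tu\in P$
for all small $t>0$, and $P$ is \emph{available} at $x$ if some $u\in C_P$
enters it. The owner of $c$ chooses an available face $P$. The owner of $P$
then chooses a vector $u\in C_P$ that enters $P$ at $x$, and the token follows
the ray from $x$ in direction $u$. If the ray leaves $P$ at a point $y\in X$,
we speak of a \emph{move} from $x$ to $y$ through $P$. Otherwise the token
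\emph{escapes}. Allowing curves with derivative in $C_P$ would give the same
exit points, by convexity. Observe that the available faces, and whether
escaping through them is possible, depend only on $c$.

Such a round produces the letter $(c,P)$. If no face is available, the letter
$(c,\#)$ is produced forever, and after an escape $(\#,\#)$ is produced forever.
The \emph{objective} is a deterministic parity automaton over these letters,
with states $Q$ and priorities in $\{0,\dots,d\}$. We write $q\cdot w$ for the
state reached from $q$ on the word $w$. Player~$0$ wins a play if the largest
priority seen infinitely often is even. The \emph{winning region}
$W\subseteq X$ is the set of points from which player~$0$ has a winning
strategy.

\subsection{Intervals and germs}

An \emph{interval} is a vertex or a convex subset of an edge. A subset of $X$
has \emph{size at most $N$} if it is a union of at most $N$ intervals. It is
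\emph{rational} if it is a finite union of intervals whose ends are rational or
at infinity. A subset of $X\times Q$ has size at most $N$ if each of its $|Q|$
sections has.

We work in \emph{linear arithmetic}, the first-order theory of $(\R,+,<)$ with
rational constants, which has effective quantifier elimination~\cite{FR75}.
Moves are definable: there is a move from $x$ to $y$ through $P$ if and only if
$x,y\in\partial P$, $y-x\in C_P$ and $(x+y)/2\in P$. A set of size at most $N$
is described by $2N$ real parameters and finitely many flags, so formulas can
quantify over such sets. Quantifier elimination also gives the following fact.

\begin{lem}\label{lem:uniform}
Given a formula $\varphi(x,\vec p)$, one can compute a bound on the size of
$\{x\in X\mid\varphi(x,\vec p)\}$ that holds for all real $\vec p$.
\end{lem}

A \emph{germ} $\sigma$ of an edge $e$ is one side of a point. Formally, it
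consists of a \emph{base}, which is a point of the closure of $e$ or an end of
$e$ at infinity, and of a side of the base on which $e$ has points. Its
\emph{neighbourhoods} are the open subintervals of $e$ that lie on this side
and have the base as an end. Near $\sigma$ we use an affine coordinate $t$,
rational whenever possible, that increases away from the base. The base has
coordinate $\bot$, which is $0$ or $-\infty$, so that the neighbourhoods are
the intervals $(\bot,\varepsilon)$. Finitely many distinct germs have pairwise
disjoint neighbourhoods. By compactness of the extended real line, if each germ
is given a neighbourhood, then finitely many of these cover $X$ up to finitely
many points.

\subsection{Main result}

\begin{thm}\label{thm:main}
Given a polygonal game, an objective and a rational point $x\in X$, it is
decidable whether $x\in W$. More precisely, every polygonal game has a finite
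set of \emph{exceptional} germs with the following property. For every
objective, and every rational set $A\subseteq X$ that avoids some neighbourhood
of each exceptional germ, $W\cap A$ is rational and can be computed, and
player~$1$ wins from $A\setminus W$.
\end{thm}

The first assertion is the case $A=\{x\}$ of the second.

\subsubsection{Proof strategy}
The points from which a free face can be crossed towards a given point form an
interval. These intervals are long, except near a corner or near infinity. So
the predecessors of an \emph{arbitrary} set have bounded size, except at
finitely many germs. Fine structure can only travel through rigid faces and
through these germs. In Section~\ref{sec:narrow} we show that it can do so for
a long time only near a cycle of germs. The difficult cycles are those along
which the players still make choices, as in Figure~\ref{fig:example}. We study
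them in Section~\ref{sec:zones}, and treat a visit to such a cycle as a single
stage. In Section~\ref{sec:solving} we deduce that all the fixed points of
Theorem~\ref{thm:stages} have computably bounded size, which makes them
definable.

\section{Narrow moves}\label{sec:narrow}

\subsection{Crossing one face}

\begin{defi}[Narrow faces]
Let $\sigma$ be a germ of an edge $e$, let $P$ be available on $e$, and let
$\tau$ be a germ of an edge $e'$ of $P$ that is not collinear with $e$. We say
that $P$ is \emph{narrow at $\sigma$}, and write $\sigma\to\tau$, if every
non-zero $u\in C_P$ enters $P$ on $e$, and the projection $\phi_u$ along $u$ is
a bijection from the line of $e$ to the line of $e'$ that maps $\sigma$ to
$\tau$.
\end{defi}

In this case $C_P$ is spanned by two vectors. In coordinates, their projections
are increasing affine maps that send $\bot$ to $\bot$. Near $\sigma$ one of
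them lies below the other, and we call them $f\leq g$. They coincide if $P$ is
rigid. For all small enough $\varepsilon$ we have:
\begin{enumerate}
\item[(N1)] from $t\in(\bot,\varepsilon]$, the token cannot escape through $P$,
and the moves through $P$ lead exactly to the points of $[f(t),g(t)]$;
\item[(N2)] for $\delta\in(\bot,\varepsilon]$, every move through $P$ that ends
in $(\bot,f(\delta))$ starts in $(\bot,\delta)$;
\item[(N3)] every non-zero vector of $C_P$ points out of $P$ on $e'$.
\end{enumerate}
Indeed, by convexity a segment from $e$ to $e'$ runs through $P$, which gives
(N1) and (N3). For (N2), let a move with direction $u$ end at
$y<f(\delta)\leq\phi_u(\delta)$. The line through $y$ with direction $u$ meets
$P$ in a single segment, whose other end is $\phi_u^{-1}(y)<\delta$.

For a fixed edge $e$ and $S\subseteq X$, let $\Pre_P(S)$ be the set of points of
$e$ that have a move through $P$ to $S$. When $P$ is free, an interval
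$I\subseteq e$ is \emph{wide for $P$} if it contains no neighbourhood of a germ
at which $P$ is narrow.

\begin{lem}\label{lem:face}
Let $P$ be available on the edge $e$.
\begin{enumerate}
\item If $P$ is rigid, then either the token escapes through $P$ from all
points of $e$, or $P$ is narrow at all germs of $e$.
\item If $P$ is free, then it can be narrow only at the germs based at the two
ends of $e$. Given a rational interval $I$ that is wide for $P$, one can
compute $K$ such that $\Pre_P(S)\cap I$ has size at most $K$ for \emph{every}
$S\subseteq X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If the token does not escape, only finitely many points of $e$ move to a
vertex. On each remaining interval, the move is the projection onto one edge.

(2) Suppose that two non-parallel projections map $\sigma$ to $\tau$ and that
$\sigma$ has a finite base. Then $\sigma$ and $\tau$ have the same base, which
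is therefore a common end of $e$ and $e'$. This proves the first claim.

Choose coordinates in which $e$ lies on the horizontal axis and $P$ above it.
The set $M=\{m\mid(m,1)\in C_P\}$ is a closed interval with non-empty interior.
There is a move from $x\in e$ to $y=(y_1,y_2)\in\partial P$ if and only if
$y_2>0$ and $x$ lies in the \emph{shadow} $\Sh(y)=y_1-y_2M$. Thus $\Pre_P(S)$ is
the intersection of $e$ with a union of shadows. If $M$ is unbounded, all
shadows are unbounded on the same side, and $K=1$ will do. So let
$M=[\alpha,\beta]$. Then $C_P$ contains no non-zero horizontal vector. Being
convex with non-empty interior, it is spanned by $(\alpha,1)$ and $(\beta,1)$.

Each vertex contributes at most one shadow, so it is enough to consider the
points $y$ of one edge $e'$ above the axis. Write $\Sh(y)=[l(y),r(y)]$. The
functions $l$ and $r$ are affine on $e'$, and $r-l=(\beta-\alpha)y_2$. If they
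are not strictly monotone in the same direction, the shadows are nested and any
union of them is an interval. Assume that they are, and let $a\leq b$ be the
ends of $I$. The shadows with $l(y)\leq a$ meet $I$ in initial segments, and
those with $r(y)\geq b$ meet it in final segments. Together they contribute at
most two intervals.

The other points $y$ form a subinterval $e''$ of $e'$. Suppose that an end of
$e''$ is at infinity, or that $y_2$ tends to $0$ at an end of $e''$. Then $l$
and $r$ have the same limit at this end, finite or not. Hence all the maps
$y\mapsto y_1-my_2$ with $m\in M$ send the germ of $e''$ at this end to one
germ $\sigma$, which has a neighbourhood in $I$. This makes $P$ narrow at
$\sigma$, a contradiction. So the shadows of the points of $e''$ lie in a
bounded range, of length $L$ say, and have length at least some $\eta>0$. Any
union of them has at most $L/\eta$ components, and $L$ and $\eta$ are
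computable.
\end{proof}

\subsection{Cycles of germs}

We now study the paths of the relation $\to$.

\begin{lem}\label{lem:unique}
Let $\sigma\to\tau$ through $P$ and $\tau\to\tau'$ through $P'$. Then $P'$ is the
only face available on the edge of $\tau$, every move that ends on this edge
goes through $P$, and $\sigma$ is the only germ with $\sigma\to\tau$.
\end{lem}
\begin{proof}
By (N3), $P$ is not available on this edge, so $P$ and $P'$ are its two faces.
All non-zero vectors of $C_{P'}$ enter $P'$ there, so no move through $P'$ ends
on it. The last claim now follows from (N2).
\end{proof}

Consequently the cycles of $\to$ are pairwise disjoint, and a path that meets a
cycle is contained in it. For a cycle
$\sigma_0\to\dots\to\sigma_k=\sigma_0$, we write $f_i\leq g_i$ for the maps of
the step from $\sigma_i$, with indices modulo $k$. The cycle is \emph{rigid} if
all its faces are rigid, and \emph{free} otherwise. A rigid cycle has an affine
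\emph{return map} $R=f_{k-1}\circ\dots\circ f_0$. Either $R(t)\leq t$ for all
$t$ near $\sigma_0$, or $R(t)>t$ for all $t$ near $\sigma_0$. In the second
case we call the cycle \emph{repelling}.

\begin{defi}[Exceptional germs and traps]
A germ is \emph{exceptional} if it lies on a free or repelling cycle. A
\emph{trap} is a rational open interval $I$ of an edge such that, for some
$k\geq1$, the first $k$ rounds from any point of $I$ offer no choice, produce
the same letters, and end in $I$. A germ is \emph{trapped} if it has a
neighbourhood contained in a trap.
\end{defi}

All plays from a trap produce the same periodic word. The germs of a rigid
cycle that is not repelling are trapped. Indeed, if $R$ is not the identity,
the base of $\sigma_0$ is its rational fixed point or is at infinity, and every
small rational neighbourhood is a trap. If $R$ is the identity, the points that
follow the edges of the cycle for one turn form a trap.

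The next lemma is the classical Poincar\'e--Bendixson argument~\cite{MP93}.

\begin{lem}\label{lem:spiral}
Consider a sequence of moves through rigid faces that visits pairwise distinct
points of edges, and crosses each edge always in the same direction. Then the
points that it visits on any given edge occur in monotone order.
\end{lem}
\begin{proof}
Moves through the same face are parallel, so the trajectory is a simple curve.
Let $x$ and $x'$ be consecutive visits to an edge $e$. The arc from $x$ to $x'$
and the segment $[x,x']$ form a Jordan curve. After $x'$, the trajectory is in
the component on the downstream side of the segment. It stays there, because it
can cross neither the arc nor, in the opposite direction, the segment. The part
of $e$ beyond $x$ lies in the other component. So the next visit to $e$ is
beyond $x'$.
\end{proof}

\begin{prop}\label{prop:germs}
There are finitely many exceptional germs, and their bases are rational or at
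infinity. Every infinite path that starts at a non-exceptional germ contains a
trapped germ.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:face}, a free cycle contains a germ based at an end of an
edge. So there are finitely many free cycles, and their bases are rational or
at infinity. For a repelling cycle, apply Lemma~\ref{lem:spiral} to two turns
of a trajectory that starts very close to $\sigma_0$. This shows that the cycle
has at most one germ on each edge. There are thus finitely many possible
sequences of edges. Each of them determines $R$, and the base of $\sigma_0$ is
at infinity or is the unique fixed point of $R$.

Now let $\sigma_0\to\sigma_1\to\cdots$ start at a non-exceptional germ. If a
germ is repeated, the path lies in a rigid cycle that is not repelling, and we
are done. Otherwise, after deleting a prefix, all its faces are rigid by
Lemma~\ref{lem:face}, and each edge is crossed in one direction only by
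Lemma~\ref{lem:unique}. For every $n$, a trajectory that starts close enough to
$\sigma_0$ runs through pairwise disjoint neighbourhoods of
$\sigma_0,\dots,\sigma_n$. By Lemma~\ref{lem:spiral}, the germs of the path on
each edge occur in monotone order.

On each edge $e$ that is visited infinitely often, these germs therefore
converge to a germ $\omega_e$: each neighbourhood of $\omega_e$ contains
neighbourhoods of all but finitely many of them. By Lemma~\ref{lem:face} we have
$\omega_e\to\tau$ for a germ $\tau$ of some edge $e'$. The successors of the
germs on $e$ converge to $\tau$, so $\tau=\omega_{e'}$. Hence the path
eventually follows the map $e\mapsto e'$, and runs along a rigid cycle of germs
$\omega_e$. This cycle is not repelling, because the path approaches it
monotonically. So $\omega_e$ is trapped, and so is every germ of the path that
is close enough to it.
\end{proof}

\section{Games around a free cycle}\label{sec:zones}

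Fix a free cycle $\sigma_0\to\dots\to\sigma_k=\sigma_0$, numbered so that the
face crossed from $\sigma_0$ is free. A \emph{lap} consists of $m=|Q|!$ turns
of the cycle, that is, of $\ell=km$ rounds. For a player $p$ with opponent
$\bar p$, let $\Lambda_p=h_{\ell-1}\circ\dots\circ h_0$, where $h_i=g_i$ if $p$
owns the face of round $i$, and $h_i=f_i$ otherwise. Let
$\Gamma=g_{\ell-1}\circ\dots\circ g_0$. In a lap from $t$ near $\sigma_0$,
player $p$ can force the end point to be at least $\Lambda_p(t)$, and can also
force it to be at most $\Lambda_{\bar p}(t)$. The end point never exceeds
$\Gamma(t)$.

\begin{defi}[Zones]
A \emph{zone} of the cycle is a rational neighbourhood $J=(\bot,\varepsilon)$ of
$\sigma_0$, where $\varepsilon$ is a point of the edge, such that (N1) applies
throughout every lap from $J$, and each of the affine functions
$\Lambda_0(t)-t$ and $\Lambda_1(t)-t$ has a constant sign ($<$, $=$ or $>$) on
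$J$. Its \emph{exits} are the points of $E=[\varepsilon,\Gamma(\varepsilon))$.
\end{defi}

All small rational neighbourhoods of $\sigma_0$ are zones. Fix one. Every lap
from $J$ ends in $J\cup E$. Let $\Phi_p(Y)$ be the set of points of $J$ from
which $p$ can force the lap to end in $Y$. We first show that a player who wins
a lap can do so without crossing a play won by the opponent.

\begin{lem}\label{lem:crossing}
Let $w\in J\setminus\Phi_p(Y)$. There are end points $w^+,w^-\notin Y$ of laps
from $w$ such that $w^+\geq\Lambda_p(w)$, $w^-\leq\Lambda_{\bar p}(w)$, and
\[\Phi_p(Y)\cap(w,\varepsilon)\subseteq\Phi_p\big(Y\cap(w^+,\infty)\big)\,,
\qquad
\Phi_p(Y)\cap(\bot,w)\subseteq\Phi_p\big(Y\cap(\bot,w^-)\big)\,.\]
\end{lem}
\begin{proof}
Let $Y_i$ be the set of points from which $p$, before round $i$, can force the
lap to end in $Y$, with $Y_\ell=Y$. We define points $w_i\notin Y_i$, starting
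with $w_0=w$. If $p$ owns round $i$, then $[f_i(w_i),g_i(w_i)]$ is disjoint
from $Y_{i+1}$, and we put $w_{i+1}=g_i(w_i)$. Otherwise we let $w_{i+1}$ be
any point of this interval outside $Y_{i+1}$. Then $w^+=w_\ell$ is at least
$\Lambda_p(w)$.

Let $x\in Y_i$ with $x>w_i$. We check that every move from $x$ that is
compatible with a strategy of $p$ for $Y$ ends above $w_{i+1}$. If $p$ owns the
round, the move ends at some $y\in Y_{i+1}$ with $y\geq f_i(x)>f_i(w_i)$. Since
$y\notin[f_i(w_i),g_i(w_i)]$, we get $y>w_{i+1}$. Otherwise
$[f_i(x),g_i(x)]\subseteq Y_{i+1}$. This interval does not contain $w_{i+1}$,
and $w_{i+1}<g_i(x)$, so $w_{i+1}<f_i(x)$. This proves the first inclusion. The
second is symmetric, with $w_{i+1}=f_i(w_i)$ in the rounds of $p$.
\end{proof}

Now let the players perform laps until one of them ends in $E$. For
$S\subseteq E$, let $Z_p(S)$ be the set of points of $J$ from which $p$ can
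force the laps to go on forever or to end in $S$. Call $Z\subseteq J$ an
\emph{invariant} if $Z\subseteq\Phi_p(Z\cup S)$. As in every safety game,
$Z_p(S)$ is the greatest invariant, and $Z_p(S)=\Phi_p(Z_p(S)\cup S)$. It may
have infinitely many components, but a bounded number of them is enough.

\begin{prop}\label{prop:zone}
Given a rational $\delta\in J$, one can compute $N_J$ such that, for each
player $p$ and every $S\subseteq E$, some invariant of size at most $N_J$
coincides with $Z_p(S)$ on $[\delta,\varepsilon)$.
\end{prop}
\begin{proof}
Write $Z=Z_p(S)$, and choose a rational $\gamma\in(\bot,\delta)$ with
$\Gamma(\gamma)\leq\delta$. The first face $P$ of a lap is free, and
$[\gamma,\varepsilon)$ is wide for it. On this interval, $Z=\Phi_p(Z\cup S)$
coincides with a set of the form $\Pre_P(\cdot)$ or with the complement of such
a set. By Lemma~\ref{lem:face}, $Z\cap[\gamma,\varepsilon)$ has size at most
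$K+1$, for a computable $K$ independent of $S$. We take $N_J=K+2$ and
distinguish three cases.

\emph{Case 1: $\Lambda_{\bar p}(t)\leq t$ on $J$.} Player $p$ can keep the token
in $J$ forever, so $Z=J$.

\emph{Case 2: $\Lambda_p(t)<t<\Lambda_{\bar p}(t)$ on $J$.} We show that $Z$ is
convex. Suppose that $x<y<z$, with $x,z\in Z$ and $y\notin Z$. Put
$Y=(J\cup E)\setminus(Z\cup S)$. A lap is a finite game, hence determined, so
$J\setminus Z=\Phi_{\bar p}(Y)$. Apply Lemma~\ref{lem:crossing} to $\bar p$ and
$w=x$. We obtain $x'\notin Y$ with $x'\geq\Lambda_{\bar p}(x)$, such that
$y\in\Phi_{\bar p}(Y')$ for $Y'=Y\cap(x',\infty)$. Apply it again to $Y'$ and
$w=z$. We obtain $z'\notin Y'$ with $z'\leq\Lambda_p(z)$, such that
$y\in\Phi_{\bar p}(Y'\cap(\bot,z'))$. In particular there is $y'\in Y$ with
\[x<\Lambda_{\bar p}(x)\leq x'<y'<z'\leq\Lambda_p(z)<z\,.\]
Since $z'>x'$, also $z'\notin Y$. The three new points lie in $J$, so
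$x',z'\in Z$ and $y'\notin Z$, and we can repeat the argument. This gives an
increasing sequence $(x_j)$, bounded by $z$, with
$x_{j+1}\geq\Lambda_{\bar p}(x_j)$. Its limit $x_\infty\in J$ satisfies
$x_\infty\geq\Lambda_{\bar p}(x_\infty)$, a contradiction.

\emph{Case 3: $\Lambda_p(t)\geq t$ on $J$.} Suppose first that some
$w\in[\gamma,\delta]$ is not in $Z$. Apply Lemma~\ref{lem:crossing} to $p$ and
$Y=Z\cup S$. Since $w^+\geq w$, it shows that $Z\cap(w,\varepsilon)$ is an
invariant. This invariant has size at most $K+1$ and coincides with $Z$ on
$[\delta,\varepsilon)$. Suppose now that $[\gamma,\delta]\subseteq Z$. Every lap
from $(\bot,\gamma)$ ends in $(\bot,\delta]$, so $Z\cup(\bot,\gamma)$ is an
invariant. By maximality it equals $Z$, which therefore has size at most $K+2$.
\end{proof}

\section{Solving general polygonal games}\label{sec:solving}

\subsection{Frames}

We now collect the finite data that the algorithm needs. Suppose we are given
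finitely many traps, finitely many pairwise disjoint zones, a rational set
$D\subseteq X$, and a rational wide interval $I_{e,P}\subseteq e$ (possibly
empty) for each edge $e$ and each free face $P$ available on $e$. A point is
\emph{ordinary} if it belongs to $D$ and to an edge, and lies in none of the
given traps and zones. A move through $P$ from $x\in e$ is \emph{thin} if $P$ is
rigid or $x\notin I_{e,P}$. A \emph{thin chain} of length $n\geq0$ is a sequence
$x_0,\dots,x_n$ of ordinary points linked by thin moves.

\begin{defi}[Frames]
Such data, together with an integer $n$, form a \emph{frame} if:
\begin{enumerate}
\item[(F1)] each zone $(\bot,\varepsilon)$ meets $D$ in an interval
$[\delta,\varepsilon)$, and its exits lie in $D$;
\item[(F2)] every move from a point of $D$ outside the traps and zones ends in
$D$;
\item[(F3)] only finitely many points start a thin chain of length $n$.
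\end{enumerate}
\end{defi}

A candidate frame is a finite object, if we present each trap with its integer
$k$ and each zone with its cycle. Whether it is a frame can be decided in linear
arithmetic.

\begin{prop}\label{prop:frame}
If a rational set $A$ avoids some neighbourhood of each exceptional germ, then
there is a frame with $A\subseteq D$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:germs}, we can fix pairwise disjoint neighbourhoods of
the exceptional germs that avoid $A$ and are small enough for (N1) and (N2). On
each free cycle, choose a zone $(\bot,\varepsilon)$ that lies, with its exits,
in the fixed neighbourhood of $\sigma_0$. Inside the fixed neighbourhood of each
exceptional germ $\sigma_i$, we now choose a rational \emph{hole}
$H_i=(\bot,\delta_i)$.
\begin{itemize}
\item On a repelling cycle, take $\delta_0$ small and
$\delta_{i+1}=f_i(\delta_i)$ for $0\leq i<k-1$. Note that
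$f_{k-1}(\delta_{k-1})=R(\delta_0)>\delta_0$. By Lemma~\ref{lem:unique} and
(N2), a move that ends in one of these holes starts in the preceding one.
\item On a free cycle, take $\delta_1\leq f_0(\varepsilon)$ small and
$\delta_{i+1}=f_i(\delta_i)$ for $1\leq i<k$, so that $\delta_k<\varepsilon$.
Here $H_k$ is the hole at $\sigma_k=\sigma_0$. A move that ends in $H_{i+1}$
starts in $H_i$, and a move that ends in $H_1$ starts in the zone.
\end{itemize}
Let $D$ be the complement of the holes in $X$. Then $A\subseteq D$, and (F1) and
(F2) hold whatever traps are chosen.

We turn to (F3). We claim that each non-exceptional germ $\sigma$ has a
neighbourhood $U_\sigma$ and an integer $n_\sigma$ such that no thin chain of
length $n_\sigma$ starts in $U_\sigma$, provided that finitely many
requirements are met. Each requirement asks that a certain trap be included, or
that some $I_{e,P}$ contain a certain wide interval.

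If $\sigma$ is trapped, we include a trap containing a neighbourhood
$U_\sigma$, and take $n_\sigma=0$. For the other germs we use induction along
$\to$. This is legitimate: successors of non-exceptional germs are
non-exceptional, and by Proposition~\ref{prop:germs} there is no infinite path
of such germs that avoids the trapped ones. Let $\sigma$ lie on $e$, and
consider each face $P$ available on $e$.
\begin{itemize}
\item If $P$ is narrow at $\sigma$, with $\sigma\to\tau$, we adopt the
requirements of $\tau$. We take $U_\sigma$ so small that all moves from it
through $P$ end in $U_\tau$.
\item If $P$ is free and not narrow at $\sigma$, we take $U_\sigma$ so small
that it is wide for $P$, and require $U_\sigma\subseteq I_{e,P}$.
\item Otherwise, by Lemma~\ref{lem:face}, there is no move from $e$ through $P$.
\end{itemize}
Any $n_\sigma\geq1$ that exceeds the numbers $n_\tau$ then proves the claim.

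Finitely many of the sets $U_\sigma$ and of the holes cover $X$ up to finitely
many points. The corresponding requirements can be met simultaneously. Indeed,
by Lemma~\ref{lem:face}, being wide only means staying away from certain ends
of $e$, so finitely many wide intervals lie in a single rational one. Taking
for $n$ the largest of the relevant $n_\sigma$ gives (F3).
\end{proof}

\subsection{The fixed points have bounded size}

Fix a frame. We regroup the rounds into a staged game on $V=D\times Q$. The
stage at $(x,q)$ is defined as follows.
\begin{itemize}
\item If $x$ lies in a trap, the stage is conclusive. Its winner is given by the
run from $q$ on the periodic word of the trap.
\item If $x$ lies in a zone, the stage consists of laps, until one of them ends
at an exit. If this never happens, the winner is given by the run from $q$ on
$w^\omega$, where $w$ is the word produced by one turn of the cycle.
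\item Otherwise the stage is one round. It is conclusive if no face is available
or if the token escapes, and the run from $q$ again gives the winner.
\end{itemize}
A stage that is not conclusive ends with $(i,v')$, where $v'$ is the new pair of
point and state, and $i$ is the largest priority of the states entered during
the stage. By (F1) and (F2), $v'\in V$. Plays have the same winner as in the
polygonal game. So by Theorem~\ref{thm:stages}, $W\cap D$ is the section of
$F_d$ at the initial state, and player~$1$ wins from the rest of $D$.

In a zone, the priority and the new state do not depend on the number of laps.
Indeed, the sequence $(q\cdot w^j)_{j\geq0}$ takes all its values for
$j<|Q|\leq m$, and its eventual period divides $m$. Hence every lap ends in
$q'=q\cdot w^m$, and the first lap enters all the states that later laps enter.
Let $i$ be their largest priority, and let $p$ be the player who wins if the
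stage lasts forever. By determinacy, the section of $F(Y_0,\dots,Y_d)$ at $q$
coincides on $J\cap D=[\delta,\varepsilon)$ with
\begin{equation}\label{eq:zone}
\begin{cases}
Z_0\big(\{t\in E\mid(t,q')\in Y_i\}\big)&\text{if }p=0,\\
J\setminus Z_1\big(\{t\in E\mid(t,q')\notin Y_i\}\big)&\text{if }p=1.
\end{cases}
\end{equation}

\begin{lem}\label{lem:definable}
Given $N$, one can construct a formula that defines $F(Y_0,\dots,Y_d)$ from the
parameters of $Y_0,\dots,Y_d$, for all sets of size at most $N$.
\end{lem}
\begin{proof}
This is clear for traps and for single rounds. For zones we
use~\eqref{eq:zone}. By Proposition~\ref{prop:zone}, a point
$t\in[\delta,\varepsilon)$ lies in $Z_p(S)$ if and only if there is a set
$Z\subseteq J$ of size at most $N_J$ with $t\in Z\subseteq\Phi_p(Z\cup S)$. The
operator $\Phi_p$ is expressed with one quantifier for each round of the lap.
\end{proof}

\begin{prop}\label{prop:size}
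Given $N$, one can compute $N'\geq N$ with the following property. If
$0\leq j\leq d$, if $Y_{j+1},\dots,Y_d$ have size at most $N$, and if
$Y\subseteq V$ is any set such that $Y=F(Y,\dots,Y,Y_{j+1},\dots,Y_d)$, then $Y$
has size at most $N'$.
\end{prop}
\begin{proof}
Put $Y_i=Y$ for $i\leq j$. Let $T_h$ be the set of points of $D$ that start no
thin chain of length $h$. These sets are rational and computable, they increase
with $h$, and $D\setminus T_n$ is finite. It is therefore enough to bound the
size of $Y\cap(T_h\times Q)$, which we do by induction on $h$.

The set $T_0$ consists of the vertices, traps and zones, intersected with $D$.
Each section of $Y$ contains a given trap (within $D$) or is disjoint from it.
On a zone, its size is at most $N_J+1$, by~\eqref{eq:zone} and
Proposition~\ref{prop:zone}.

For the induction step, fix an edge $e$ and a state $q$, and consider the
ordinary points $x\in e\cap T_{h+1}$. Whether $(x,q)\in Y$ is a Boolean
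combination, over the available faces $P$, of the conditions ``the owner of $P$
achieves its aim in this stage once $P$ is chosen''. The aim of player~$0$ is
the one in the definition of $F$, and that of player~$1$ is its negation. If
the owner of $P$ can win by escaping, the condition holds on all of $e$.
Otherwise it reads $x\in\Pre_P(S)$, where $S$ is a section of some $Y_i$ or the
complement of such a section.

On $I_{e,P}$, Lemma~\ref{lem:face} bounds the size of $\Pre_P(S)$, whatever $S$
is. From the other points $x$, all moves through $P$ are thin. They end in $D$
by (F2), hence in $T_h$. For these points we may thus replace $S$ by
$S\cap T_h$. The size of this set is bounded, by the induction hypothesis if
$i\leq j$ and by assumption if $i>j$. Lemma~\ref{lem:uniform} then bounds the
size of $\Pre_P(S\cap T_h)$. Finally, a fixed Boolean combination of sets of
bounded size has bounded size. All these bounds are computable.
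\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The exceptional germs are finite in number by Proposition~\ref{prop:germs}, and
they do not depend on the objective. Given $A$, enumerate candidates until a
frame with $A\subseteq D$ is found. This terminates by
Proposition~\ref{prop:frame}.

We show by induction on $j$ that, for every $N$, one can construct a formula
defining $F_j(Y_{j+1},\dots,Y_d)$ for all arguments of size at most $N$. The
case $j=-1$ is Lemma~\ref{lem:definable}. Let $j\geq0$ and
$Y=F_j(Y_{j+1},\dots,Y_d)$. Unfolding the fixed points one after the other gives
\[Y=F_{j-1}(Y,Y_{j+1},\dots,Y_d)=F_{j-2}(Y,Y,Y_{j+1},\dots,Y_d)=\dots
=F(Y,\dots,Y,Y_{j+1},\dots,Y_d)\,.\]
So $Y$ has size at most $N'$, by Proposition~\ref{prop:size}. We may therefore
restrict the Knaster--Tarski characterisation of $Y$ to subsets of $V$ of size
at most $N'$:
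\begin{itemize}
\item for odd $j$, $v\in Y$ if and only if $v$ belongs to every such set $Y'$
with $F_{j-1}(Y',Y_{j+1},\dots,Y_d)\subseteq Y'$;
\item for even $j$, $v\in Y$ if and only if $v$ belongs to some such set $Y'$
with $Y'\subseteq F_{j-1}(Y',Y_{j+1},\dots,Y_d)$.
\end{itemize}
By the induction hypothesis for $N'$, both conditions are formulas of linear
arithmetic.

For $j=d$ we obtain a formula without parameters that defines $F_d$, and hence
one that defines $W\cap A$. Quantifier elimination turns it into a finite union
of rational intervals.
\end{proof}

Giving all cells to player~$1$, and translating a formula into a deterministic
parity automaton, we obtain the following one-player result.

\begin{cor}\label{cor:ltl}
It is decidable whether all plays of a polygonal system from a given rational
point of the skeleton satisfy a given LTL formula over the letters of the rounds.
\end{cor}

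\section{Games with sliding}

So far the token never runs along an edge. To allow this, give each edge $e$ a
convex cone $C_e$ of vectors parallel to $e$, and call $e$ \emph{sliding} if
$C_e\neq\{0\}$. A round from $x\in e$ now begins with the owner of $e$ moving
the token to a point of $x+C_e$ in the closure of $e$. If this point is a
vertex, the round ends there and produces the letter $(e,e)$. Otherwise the
round continues as before from the new point.

\begin{thm}\label{thm:sliding}
Theorem~\ref{thm:main} holds for polygonal games with sliding.
\end{thm}
\begin{proof}
We change two definitions: germs of sliding edges have no successor for $\to$,
and moves from sliding edges are never thin. Cycles, zones and the plays from
traps then avoid sliding edges, so the proofs of Sections~\ref{sec:narrow}
and~\ref{sec:zones} still apply. Condition (F2) now refers to whole rounds. In
Proposition~\ref{prop:frame}, a round that ends in a hole crosses a face from a
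point of a hole or of a zone. This point is not on a sliding edge, so the round
starts there, and (F2) holds. For a germ of a sliding edge we take $n_\sigma=1$.
Rounds are still definable.

It remains to treat a sliding edge $e$ in Proposition~\ref{prop:size}. For each
state, the points from which the owner of $e$ achieves its aim form a set
$\{x\in e\mid(x+C_e)\cap B\neq\emptyset\}$, where $B$ is the set of points at
which it is good to stop sliding. Whatever $B$ is, this is an initial or final
segment of $e$.
\end{proof}

\section{Conclusion}

We have shown that planar polygonal systems remain decidable in the presence of
an adversary, for all $\omega$-regular objectives. The winning region is
rational except near finitely many cycles of germs, and near those cycles the
players need only finitely many of its intervals from any given starting point.
Two questions remain. The first is complexity, since we find a frame by
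enumeration and then eliminate nested quantifiers. The second concerns faces in
which both players act, for instance when the controller chooses one of several
cones and the environment chooses a direction in it. If these cones have
non-empty interior, Lemma~\ref{lem:face} still applies to each of them, but
Lemma~\ref{lem:crossing} does not carry over to the corners.

\end{document}
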